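\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cG{\mathcal G}
\def\cM{\mathcal M}

\title[Exact growth under nonnegative Ricci curvature]{Sharp inequalities with exact growth on Riemannian manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Moser-Trudinger inequality with exact growth, and its sharpness, for every real order $0<\alpha<n$ on complete manifolds with nonnegative Ricci curvature and Euclidean volume growth. This settles the cases left open by Fontana, Morpurgo and Qin. We deduce it from a formula, in terms of volumes of balls, for the optimal growth on an arbitrary complete noncompact manifold with nonnegative Ricci curvature.
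\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$, with nonnegative Ricci curvature and volume measure $\mu$. These assumptions are in force in the whole paper. If $V_x(r)$ is the volume of the geodesic ball $B(x,r)$, and $B_n$ that of the Euclidean unit ball, then by the Bishop-Gromov theorem
\be \sigma_x(r):=\frac{V_x(r)}{B_nr^n}\searrow\sigma_M\in[0,1],\qquad r\to\infty.\ee
One speaks of \emph{Euclidean volume growth} (EVG) when $\sigma_M>0$. The number $\sigma_M$ determines the best constants in the isoperimetric and Sobolev inequalities \cite{Br}, \cite{BK}. Fontana, Morpurgo and Qin \cite{FMQ} found that it plays the same role in the borderline Sobolev embedding, which is our subject.

Fix a real number $\alpha\in(0,n)$ and $j\in\{0,1\}$, and set
\be p=\frac n\alpha,\qquad \beta=\frac n{n-\alpha},\qquad
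D^\alpha=\begin{cases}(-\Delta)^{\frac\alpha2}&\text{if } j=0,\\ \nabla(-\Delta)^{\frac{\alpha-1}2}&\text{if } j=1.\end{cases}\ee
The exponents $p$ and $\beta$ are conjugate, and $D^\alpha$ is defined on the Bessel potential space $H^{\alpha,p}(M)$. The corresponding \emph{Adams constant} is
\be \gamma=\frac1{B_n\,c_{\alpha,j}^{\,\beta}},\qquad
c_{\alpha,j}=\frac{\Gamma\big(\frac{n-\alpha+j}2\big)}{2^\alpha\pi^{n/2}\,\Gamma\big(\frac{\alpha+j}2\big)}.\ee
The operators and constants of \cite{A}, \cite{FMQ} are those with $\alpha$ an integer of the same parity as $j$. We also write $\exp_k(t)=\sum_{i>k}t^i/i!$.

\begin{theorem}\label{main1}
Let $0<\alpha<n$, $j\in\{0,1\}$ and $1\le q<\infty$. If $M$ has EVG, then all $u\in H^{\alpha,p}(M)\cap L^q(M)$ with
\be \|D^\alpha u\|_p\le1\label{norm}\ee
satisfy
\be \int_M\frac{\exp_{\lceil q/\beta-1\rceil}\Big(\sigma_M^{\frac\alpha{n-\alpha}}\,\gamma\,|u|^{\frac n{n-\alpha}}\Big)}{1+|u|^{\frac{q\alpha}{n-\alpha}}}\,d\mu\le C\|u\|_q^q,\label{MS}\ee
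where $C$ depends only on $n,\alpha,q$. On every such $M$, and for all $\alpha,j,q$, the inequality fails for every $C$ if the exponential constant is increased, or if the power in the denominator is decreased. If $\sigma_M=0$, it fails for every positive exponential constant and every power.
\end{theorem}

The main result of \cite{FMQ} (Theorem 1; we quote the arXiv version) is \eqref{MS} with $q=p$, for even $\alpha$ and for odd $\alpha\le n/2$. Sharpness is proved there for $\alpha=1,2$, for even $\alpha<n/2$, and for odd $\alpha<n/2+1$. The inequality for odd $\alpha>n/2$ is explicitly left open. On $\R^n$, inequalities with exact growth were discovered in \cite{IMN} and extended to all dimensions and orders in \cite{MS1}, \cite{MS2}, \cite{LTZ}, \cite{MS3}, \cite{Q}. The version with general $q$ is due to Morpurgo and Qin \cite{MQ1}.

When $\sigma_M=0$, Theorem \ref{main1} does not say what should replace \eqref{MS}. Our main result answers this question with no hypothesis on volumes. For $0<r\le\rho$ let
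\be a_x(s)=\sigma_x(s)^{-\frac\alpha{n-\alpha}},\qquad W_x(r,\rho)=\frac n\gamma\int_r^\rho a_x(s)\,\frac{ds}s.\ee
For $\lambda,N>0$ define the \emph{growth function}
\be \Phi_x(\lambda,N)=\sup\Big\{\frac1{V_x(r)}:\ W_x(r,\rho)^{\frac1\beta}+N\,V_x(\rho)^{-\frac1q}<\lambda\ \text{ for some }\rho\ge r\Big\},\label{Phi}\ee
and let $\Phi_x(0,N)=0$. This function is lower semicontinuous. It lies between $(\lambda/N)^q$ and $(\lambda/N)^qe^{\gamma\lambda^\beta}$, since $\gamma W_x(r,\rho)\ge\log(V_x(\rho)/V_x(r))$.

\begin{theorem}\label{main2}
Let $0<\alpha<n$, $j\in\{0,1\}$ and $1\le q<\infty$. There is $C_0$, depending only on $n,\alpha,q$, such that the following hold on every $M$ and for every $N>0$.

\smallskip\noindent a) If $u\in H^{\alpha,p}(M)$ satisfies \eqref{norm} and $\|u\|_q\le N/C_0$, then
\be \int_M\Phi_x\big(|u(x)|,N\big)\,d\mu(x)\le C_0.\label{EG}\ee

\noindent b) For every $x\in M$ and $\lambda>0$ there is $u\in H^{\alpha,p}(M)$, satisfying \eqref{norm} and $\|u\|_q\le C_0N$, such that $u\ge\lambda$ on the ball with center $x$ and volume $1/\Phi_x(\lambda,N)$.
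\end{theorem}

Part b) says that \eqref{EG} is optimal on each manifold, at each point and at each height, up to the value of $C_0$, which we do not determine. For instance, let $F$ be nondecreasing with $F(0)=0$, and let $S(N)$ be the supremum of $\int_MF(|u|)d\mu$ under \eqref{norm} and $\|u\|_q\le N$. The two parts of the theorem give at once
\be \sup_{x,\lambda}\frac{F(\lambda)}{\Phi_x(\lambda,N/C_0)}\le S(N)\le C_0\sup_{x,\lambda}\frac{F(\lambda)}{\Phi_x(\lambda,C_0N)}.\ee

We single out one more consequence. If both norms are bounded and the geometry is bounded, then the Euclidean constant $\gamma$ is restored, and the volume growth shows up in the lower order term.

\begin{theorem}\label{main3}
Let $\alpha,j,q$ be as above. Suppose that $M$ has positive injectivity radius and bounded sectional curvature, and let $u$ range over the functions in $H^{\alpha,p}(M)$ with $\max\{\|u\|_q,\|D^\alpha u\|_p\}\le1$.

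\smallskip\noindent a) If $M$ has EVG, then
\be \sup_u\int_M\frac{\exp_{\lceil q/\beta-1\rceil}\big(\gamma|u|^\beta\big)}{1+|u|^\theta}\,d\mu<\infty\quad\iff\quad\theta\ge\theta_M:=\frac{q\alpha}{n-\alpha}\,\sigma_M^{-\frac\alpha{n-\alpha}}.\ee

\noindent b) If $V_x(r)\asymp r^\kappa$ for $r\ge1$, uniformly in $x$, with $1\le\kappa<n$, then
\be \sup_u\int_{|u|\ge1}\exp\big(\gamma|u|^\beta-b|u|^\delta\big)d\mu,\qquad \delta=\frac{(n-\kappa)(\beta-1)^2}{(n-\kappa)(\beta-1)+\kappa/q},\ee
is finite for large $b$ and infinite for small $b>0$.
\end{theorem}

On the cylinder $\mathbb S^1\times\R$, with $\alpha=1$ and $q=2$, one finds $\delta=2/3$.

Under the stronger condition $\|u\|_p^p+\|D^\alpha u\|_p^p\le1$, the inequality with constant $\gamma$ and no denominator is proved in \cite[Theorem 2]{FMQ}, assuming EVG, positive injectivity radius, and bounds on the curvature and its derivatives. For $\alpha=1,2$, a lower Ricci bound and positive injectivity radius suffice \cite{MQ2}. For the relations between first order Moser-Trudinger inequalities and volumes of balls, see also \cite{K1}, \cite{K2}, \cite{Bro}.

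\smallskip
Following Adams \cite{A}, the proof in \cite{FMQ} rests on an $L^\beta$ bound, on annuli, for the fundamental solution of $D^\alpha$. The bound is obtained by symmetrization, which controls gradients only if $\beta\le2$, that is if $\alpha\le n/2$. Without EVG there is no Euclidean isoperimetric inequality, and the Green function need not exist.

We work instead with truncated Green functions. By Cheeger and Yau \cite{CY}, the Euclidean Gaussian is a subsolution of the heat equation on $M$. Its defect is a measure whose radial distribution is determined by $\sigma_x$. In Section \ref{heat} we insert this measure in Duhamel's formula, and compare the heat kernel and its gradient with those of a cone, with an error that is \emph{summable over all scales}. Pointwise and $L^2$ asymptotics under EVG are in \cite{LTW}, \cite{CM}, \cite{FMQ}, with errors that need not be summable. The superharmonic difference between the Green function and its Euclidean model is used for quantitative rigidity in \cite{HLZ}. In Section \ref{green} we deduce the $L^\beta$ norm of the truncated kernels, for every $\beta$.

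The step from kernels to exponential integrals is made in \cite{FMQ} by a theorem of \cite{MQ1}, whose constants are not allowed to vary with the point and the scale. In Section \ref{ineq} we prove a substitute. It combines Hedberg's splitting of a potential \cite{He} with the stability of H\"older's inequality (cf. \cite{Al}), in the spirit of the Adams-Garsia lemma \cite{A}. The test functions of Section \ref{sharp} are potentials, as in \cite{FMQ}. Truncation makes them decay rapidly, and this removes the restrictions on $\alpha$ in the sharpness statement.

\section{Background and notation}

Unless otherwise stated, $C,c>0$ depend only on $n,\alpha,q$, and $O(X)$ is a quantity bounded by $CX$. When $x$ is fixed we write $d=d(x,\cdot)$ and drop the subscript from $V_x,\sigma_x,a_x,W_x$. If $j=0$, then $\nabla^j$ is the identity and $\langle\cdot,\cdot\rangle$ is the product of scalars. We put $m=(\alpha+j)/2$.

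The Bishop-Gromov theorem and the Calabi-Yau bound (see \cite{CGT}) give
\be c\,\frac Rr\le\frac{V_x(R)}{V_x(r)}\le\Big(\frac Rr\Big)^n,\qquad0<r\le R.\label{vol}\ee
In particular, the centered maximal operator $\cM$ has norm at most $C$ on $L^p$. The function $a=\sigma^{1-\beta}\ge1$ is continuous and nondecreasing, and
\be r^\alpha V(r)^{-\frac1p}=B_n^{-\frac1p}\sigma(r)^{-\frac1p}=B_n^{-\frac1p}a(r)^{\frac1\beta}.\label{scale}\ee
The image of $\mu$ under $y\mapsto V(d(y))$ is the Lebesgue measure on $(0,\infty)$. Since $dV/V=n\,ds/s+d\sigma/\sigma$, we have
\be \int_{r<d<\rho}\frac{a(d)}{V(d)}\,d\mu=\gamma W(r,\rho)-(p-1)\big(a(\rho)-a(r)\big).\label{W}\ee

By the Laplacian comparison theorem, $\omega=n\mu-\Delta(d^2/2)$ is a nonnegative Radon measure. For compactly supported Lipschitz functions $\psi$,
\be \int\psi\,d\omega=\int\big(n\psi+d\,\langle\nabla d,\nabla\psi\rangle\big)d\mu.\label{omega}\ee
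Radial functions $\psi$ give $\omega(B(x,s))=nV(s)-sV'(s)=-B_ns^{n+1}\sigma'(s)$ for a.e.\ $s$. Hence, for all $r>0$,
\be \omega\big(B(x,r)\big)\le nV(r),\qquad\int\frac{d\omega}{\max\{d,r\}^n}=n\int_r^\infty\frac{\omega(B(x,s))}{s^{n+1}}\,ds\le nB_n\sigma(r).\label{omega1}\ee

The space $H^{\alpha,p}(M)$ is the domain of $(-\Delta)^{\alpha/2}$ in $L^p$ \cite{St}. By \cite{Ba}, the Riesz transform $\nabla(-\Delta)^{-1/2}$ is bounded on $L^p$, and $H^{1,p}=W^{1,p}$. For $j=1$, $D^\alpha u$ means the Riesz transform of $(-\Delta)^{\alpha/2}u$. The semigroup $P_t=e^{t\Delta}$ is bounded and analytic on $L^p$, and $\Delta$ is injective there. So we have the Calder\'on formula (see \cite[Section 5.2]{Ha})
\be u=\frac1{\Gamma(m)}\int_0^\infty t^{m-1}(-\Delta)^mP_tu\,dt,\qquad u\in L^p,\label{cald}\ee
as an improper integral in $L^p$.

\section{Heat kernel estimates}\label{heat}

\subsection{Global bounds}
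Let $H(x,y,t)$ be the heat kernel, which has total mass one. Let
\[\cG_t(x,y)=V_x(\sqrt t)^{-1}\exp\big(-c\,d(x,y)^2/t\big),\]
where $c$ may change from line to line. By \eqref{vol}, $\cG_t$ is symmetric up to the values of the constants, and $\int\cG_t(x,\cdot)|f|\,d\mu\le C\cM f(x)$. We have $H(x,y,t)\ge c/V_x(\sqrt t)$ for $d(x,y)\le\sqrt t$ \cite{LY}, and
\be |\nabla_x^i\nabla_y^l\partial_t^kH(x,y,t)|\le C\,t^{-k-\frac{i+l}2}\,\cG_t(x,y),\qquad i,l\in\{0,1\},\quad0\le k\le n.\label{gauss}\ee
For $i+l+k\le1$ this is in \cite{LY}, \cite{SZ}, \cite{G}. The other cases follow by writing $P_t$ as a product of $k+2$ equal factors and letting each derivative fall on a different factor.

For an integer $k>b$ we have $(-\Delta)^bP_t=\Gamma(k-b)^{-1}\int_0^\infty s^{k-b-1}(-\partial_t)^kP_{t+s}\,ds$. Therefore \eqref{gauss} gives, for $l\in\{0,1\}$ and $-l/2<b<n$,
\be \big\|\nabla^l(-\Delta)^bH(x,\cdot,t)\big\|_s\le C_b\,t^{-b-\frac l2}\,V_x(\sqrt t)^{\frac1s-1},\qquad1\le s\le\infty.\label{frac}\ee

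For the rest of this section fix $x$, and let
\[w=V(d)^{-1/p},\qquad\|F\|_*=\int_M|F|\,w\,d\mu.\]

\begin{lemma}\label{weight}
For all $z\in M$ and $\tau>0$ we have $\|\cG_{\tau^2}(z,\cdot)\|_*\le C\,V(\tau+d(z))^{-1/p}$.
\end{lemma}

\begin{proof}
The mean of $w$ over $B(z,R)$ is at most $CV(R+d(z))^{-1/p}$. Indeed, if $R\le d(z)/2$ this bound holds pointwise. Otherwise $B(z,R)\subseteq B(x,3R)\subseteq B(z,5R)$, and $\int_{B(x,3R)}w\,d\mu=\beta V(3R)^{1/\beta}$. Now sum over $R=2^i\tau$, $i\ge0$, using the Gaussian decay.
\end{proof}

\subsection{Integral asymptotic bounds: all scales}
Write
\[H_t=H(x,\cdot,t),\qquad E_t=(4\pi t)^{-n/2}e^{-d^2/4t}.\]

\begin{prop}\label{heatprop}
Let $\varepsilon(\tau)=\tau^jV(\tau)^{1/p}\,\big\|\nabla^j\big(\sigma(\tau)H_{\tau^2}-E_{\tau^2}\big)\big\|_*$. For all $r>0$,
\be \int_r^\infty\varepsilon(\tau)\,\frac{d\tau}\tau\le C\sigma(r).\label{sum}\ee
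\end{prop}

\begin{proof}
Let $\Theta(t)=\int E_t\,d\mu$. Integration by parts shows that $\Theta(\tau^2)$ is the mean of $\sigma(\lambda\tau)$ with respect to the probability measure on $(0,\infty)$ proportional to $\lambda^{n+1}e^{-\lambda^2/4}d\lambda$. Since $\sigma$ is nonincreasing,
\[\int_r^\infty|\sigma(\lambda\tau)-\sigma(\tau)|\frac{d\tau}\tau\le|\log\lambda|\,\sigma\big(\min\{\lambda,1\}r\big)\le|\log\lambda|(1+\lambda^{-n})\sigma(r).\]
Thus $\int_r^\infty|\Theta(\tau^2)-\sigma(\tau)|\,d\tau/\tau\le C\sigma(r)$. Also $\tau^jV(\tau)^{1/p}\|\nabla^jH_{\tau^2}\|_*\le C$, by Lemma~\ref{weight}. So we may replace $\sigma(\tau)$ by $\Theta(\tau^2)$ in the definition of $\varepsilon$.

Let $t=\tau^2\ge r^2$ and $s_0=r^2/2$. By its Gaussian decay, $\psi=H(\cdot,y,t-s)E_s/(2s)$ is admissible in \eqref{omega} for $0<s<t$. This gives
\[\frac d{ds}\int H(z,y,t-s)E_s(z)\,d\mu(z)=-\int H(z,y,t-s)\frac{E_s(z)}{2s}\,d\omega(z).\]
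Integrating over $s_0<s<t$ we obtain a formula for $E_t(y)$, and integrating it in $y$ we obtain one for $\Theta(t)$. With $Z_{s,z}=H(z,\cdot,t-s)-H_t$, the two formulas combine into
\be \Theta(t)H_t-E_t=-\int Z_{s_0,z}E_{s_0}(z)\,d\mu(z)+\int_{s_0}^t\!\int Z_{s,z}\frac{E_s(z)}{2s}\,d\omega(z)\,ds.\label{duh}\ee
Put $\zeta=d(z)$. From \eqref{gauss} and Lemma \ref{weight},
\be \tau^jV(\tau)^{\frac1p}\|\nabla^jZ_{s,z}\|_*\le C\begin{cases}(\zeta+\sqrt s)/\tau&\text{if } s\le t/2,\\[.3em] \Big(\dfrac t{t-s}\Big)^{\frac j2}\Big(1+\dfrac{V(\tau)}{V(\zeta)}\Big)^{\frac1p}&\text{if } t/2<s<t.\end{cases}\label{Z}\ee
In the first case one integrates derivatives of $H$ along a minimizing geodesic from $z$ to $x$, and in time from $t-s$ to $t$. In the second case one estimates the two terms of $Z_{s,z}$ separately.

By \eqref{Z} and \eqref{omega1} the integrals in \eqref{duh} converge absolutely in $W^{1,1}_{\rm loc}$, so we may apply $\nabla^j$ under them. Let $\xi=\max\{\zeta,r\}$. We have $\int(\zeta+r)E_{s_0}d\mu\le Cr\sigma(r)$ and, since $n\ge2$,
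\[\int_{s_0}^{t/2}(\zeta+\sqrt s)E_s(z)\frac{ds}s\le Ce^{-\zeta^2/4t}\int_{s_0}^\infty s^{-\frac{n+1}2}e^{-\zeta^2/16s}ds\le C\xi^{1-n}e^{-\zeta^2/4t}.\]
As $\xi^2\le\zeta^2+t$, it follows that
\[\varepsilon(\tau)\le C\sigma(r)\frac r\tau+C\int\bigg[\frac{\xi^{1-n}}\tau+\tau^{-n}\Big(1+\frac{V(\tau)}{V(\zeta)}\Big)^{\frac1p}\bigg]e^{-\xi^2/4\tau^2}d\omega(z).\]
Integrate in $\tau$, using $V(\tau)^{1/p}\le(1+\tau/\xi)^\alpha V(\xi)^{1/p}$ and $\alpha<n$. The result is
\[\int_r^\infty\varepsilon(\tau)\frac{d\tau}\tau\le C\sigma(r)+C\int\xi^{-n}d\omega+Cr^{-n}V(r)^{\frac1p}\int_{B(x,r)}w\,d\omega.\]
Since $w$ is radially decreasing, the first bound in \eqref{omega1} shows that the last integral is at most $n\int_{B(x,r)}w\,d\mu=n\beta V(r)^{1/\beta}$. The second bound in \eqref{omega1} now gives \eqref{sum}.
\end{proof}

\section{Truncated Green function estimates}\label{green}

\subsection{Global bounds and representation formula}
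For $0\le r\le\rho<\infty$ define
\be K_{r,\rho}(x,y)=\frac1{\Gamma(m)}\int_{r^2}^{\rho^2}t^{m-1}\nabla_y^jH(x,y,t)\,dt,\qquad T_\rho f(x)=\int_M\langle K_{0,\rho}(x,\cdot),f\rangle\,d\mu.\ee
Here $f$ is a function if $j=0$ and a vector field if $j=1$. By \eqref{gauss},
\be |\nabla_x^iK_{r,\rho}(x,y)|\le C\int_r^\rho\tau^{\alpha-i}\cG_{\tau^2}(x,y)\frac{d\tau}\tau\quad(i=0,1),\qquad|T_\rho f(x)|\le C\rho^\alpha\cM f(x).\label{K1}\ee
By \eqref{scale}, $\tau^\alpha/V(\tau)\le C(a(\rho)/V(\tau))^{1/\beta}$ for $\tau\le\rho$. Using the lower bound in \eqref{vol} for $\tau\ge\max\{d,r\}$, and the upper bound for $\tau<d$, we get
\be |K_{r,\rho}(x,\cdot)|^\beta\le\frac{C\,a(\rho)}{V(\max\{d,r\})}\,e^{-cd^2/\rho^2}.\label{K2}\ee

The large times are collected in $Q_\rho=\Gamma(m)^{-1}\int_{\rho^2}^\infty t^{m-1}(-\Delta)^mP_t\,dt$. By \eqref{frac} and \eqref{vol}, this operator has a symmetric kernel with
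\be \|\nabla^lQ_\rho(x,\cdot)\|_s\le C_s\,\rho^{-l}V_x(\rho)^{\frac1s-1},\qquad l\in\{0,1\},\quad1<s\le\infty.\label{Q}\ee
If $u\in H^{\alpha,p}$, then $\int\langle\nabla^jH(x,\cdot,t),D^\alpha u\rangle\,d\mu=(-\Delta)^mP_tu(x)$. For $j=1$ this comes from the identity $\int\langle\nabla H(x,\cdot,t),\nabla(-\Delta)^{-1/2}g\rangle\,d\mu=(-\Delta)^{1/2}P_tg(x)$, which holds on $L^2$ and extends to $L^p$ by density. Thus \eqref{cald} and \eqref{Q} give, for a.e.\ $x$ and all $\rho>0$,
\be u(x)=T_\rho D^\alpha u(x)+Q_\rho u(x),\qquad|Q_\rho u(x)|\le C\|u\|_qV_x(\rho)^{-\frac1q}.\label{rep}\ee
The exceptional set does not depend on $\rho$, because the sum in \eqref{rep} is independent of $\rho$ wherever $\cM D^\alpha u$ is finite.

\subsection{Integral asymptotic bounds}
Fix $x$, let $0<r\le\rho$, and consider the model kernel
\be R_{r,\rho}=c_{\alpha,j}\,\frac{d^{\alpha-n}}{\sigma(d)}\,(-\nabla d)^j\,\mathbf 1_{\{r<d<\rho\}},\qquad|R_{r,\rho}|^\beta=\frac{a(d)}{\gamma V(d)}\,\mathbf 1_{\{r<d<\rho\}}.\label{R}\ee

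\begin{prop}\label{greenprop}
For all $x\in M$ and $0<r\le\rho$,
\begin{align}
\|K_{r,\rho}(x,\cdot)-R_{r,\rho}\|_*&\le C\,a(\rho)^{1/\beta},\label{KR}\\
\int_M|K_{r,\rho}(x,\cdot)|^\beta d\mu&=W(r,\rho)+O\big(a(\rho)\big).\label{Kbeta}
\end{align}
\end{prop}

\begin{proof}
Let $\chi=\sigma^{-1}\mathbf 1_{(r,\rho)}$ and
\[K^0=\frac2{\Gamma(m)}\int_0^\infty\chi(\tau)\,\tau^{\alpha+j}\,\nabla^jE_{\tau^2}\,\frac{d\tau}\tau.\]
Split $(r,\rho)$ into the intervals where $2^i\sigma(\rho)\le\sigma<2^{i+1}\sigma(\rho)$, $i\ge0$. Applying \eqref{sum} from the left endpoint of each interval, and using \eqref{scale}, we obtain
\[\|K_{r,\rho}(x,\cdot)-K^0\|_*\le C\int_r^\rho\sigma(\tau)^{-1-\frac1p}\varepsilon(\tau)\frac{d\tau}\tau\le C\sum_{i\ge0}\big(2^i\sigma(\rho)\big)^{-\frac1p}\le Ca(\rho)^{\frac1\beta}.\]

If $\chi(\tau)$ is replaced by $\chi(d)$ in $K^0$, the integral is a Gamma integral and equals $R_{r,\rho}$. Now $|\chi(\tau)-\chi(d)|$ is at most the mass that the variation measure $|d\chi|$ gives to the closed interval between $\tau$ and $d$. So $\|K^0-R_{r,\rho}\|_*\le C\int J(s)\,|d\chi|(s)$, where
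\[J(s)=\int_{d\le s}w\,d\mu\int_s^\infty\tau^{\alpha-n}\frac{d\tau}\tau+\int_{d\ge s}w\int_0^s\tau^{\alpha-n}e^{-d^2/8\tau^2}\frac{d\tau}\tau\,d\mu.\]
In the second term $w\le V(s)^{-1/p}$ and $e^{-d^2/8\tau^2}\le e^{-s^2/16\tau^2}e^{-d^2/16s^2}$. Hence $J(s)\le Cs^{\alpha-n}V(s)^{1/\beta}=C\sigma(s)^{1/\beta}$. Counting the two jumps of $\chi$, we have $\int\sigma^{1/\beta}|d\chi|\le(2+p)\sigma(\rho)^{-1/p}$, and \eqref{KR} follows.

By \eqref{K2} and \eqref{R},
\[\big||K_{r,\rho}|^\beta-|R_{r,\rho}|^\beta\big|\le Ca(\rho)^{1/p}\,w\,|K_{r,\rho}-R_{r,\rho}|.\]
So \eqref{Kbeta} follows from \eqref{KR} and \eqref{W}.
\end{proof}

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}: inequalities}\label{ineq}

We begin with an Adams inequality in which the truncation radius may vary freely from point to point.

\begin{prop}\label{adams}
There is $A=A(n,\alpha)\ge1$ with the following property. If $\|f\|_p\le1$, then there is $\Psi\ge0$ with $\int_M\Psi\,d\mu\le C$ such that, for a.e.\ $x$ and all $0<r\le\rho$, the condition
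\be |T_\rho f(x)|^\beta\ge W_x(r,\rho)+A\,a_x(\rho)\label{adm}\ee
implies $1/V_x(r)\le\Psi(x)$.
\end{prop}

\begin{proof}
Call $(x,r,\rho)$ \emph{admissible} if \eqref{adm} holds and $h:=\cM f(x)<\infty$. Note that then $h>0$. To such a triple we attach the numbers $\lambda,\ell,v,s$ given by
\[\lambda=|T_\rho f(x)|,\qquad\ell=\frac{\lambda^\beta}{a(\rho)}\ge A,\qquad v=\frac1{\ell h^p}=B_n\sigma(\rho)s^n.\]

\noindent\underline{Step 1: splitting the potential.}
We have $s^\alpha h=B_n^{-1/p}\lambda/\ell$. So \eqref{K1} gives $|T_\tau f(x)|\le C_1\lambda/\ell$ for $\tau\le s$. If $A>C_1$, this forces $s<\rho$, and $g=|K_{s,\rho}(x,\cdot)|/\lambda$ satisfies
\be \int g|f|\,d\mu\ge1-\frac{C_1}\ell.\label{g1}\ee
By H\"older's inequality $\int g^\beta d\mu\ge1-\beta C_1/\ell$, and then \eqref{Kbeta} gives $\lambda^\beta\le W(s,\rho)+C_2a(\rho)$. We fix $A=C_1+C_2+1$. Comparing with \eqref{adm}, we find $s<r$ and $W(s,r)\ge a(\rho)$.

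Let $k=\lceil n\log(r/s)\rceil\ge1$. Then $a(\rho)\le W(s,r)\le k\,a(r)/\gamma$. It follows that $W(s,\rho)\le\lambda^\beta+k\,a(\rho)/\gamma$, and that
\[\ell\,a(\rho)\ge W(r,\rho)\ge\frac{a(r)}\gamma\,n\log\frac\rho r\ge\frac{a(\rho)}k\,n\log\frac\rho r.\]
Consequently
\be \int g^\beta d\mu\le1+\frac{Ck}\ell,\qquad\log\frac{V(\rho)}v=n\log\frac\rho s\le2k\ell.\label{g2}\ee
Since $V(\tau)\ge v(\tau/s)^n$ for $\tau\le\rho$, we also have, using \eqref{K2},
\be \frac1{V(r)}\le e^{1-k}\,\ell\,h^p,\qquad g^\beta\le\frac C\ell\,\frac{e^{-cd^2/\rho^2}}{V(d)+v}.\label{g3}\ee
It remains to get rid of the factor $\ell$ in the first of these bounds.

\smallskip\noindent\underline{Step 2: the large values of $f$ carry little mass.}
Let $d\nu=|f|^pd\mu$. The function $Y=|f|^p/p+g^\beta/\beta-g|f|$ is nonnegative, and $\int Yd\mu\le Ck/\ell$ by \eqref{g1} and \eqref{g2}. From $g|f|\le|f|^p/(2p)+Cg^\beta$ we get $|f|^p\le C(Y+g^\beta)$. Hence, for every measurable $S$,
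\be \nu(S)\le\frac{Ck}\ell+C\int_Sg^\beta d\mu.\label{stab}\ee
We will combine this with the elementary rearrangement bound
\be \int_S\frac{d\mu}{V_z(d(z,\cdot))+v}\le\log\Big(1+\frac{\mu(S)}v\Big),\qquad z\in M.\label{rearr}\ee
For $S=\{|f|>h/2\}$ we have $\mu(S)/v\le2^p\ell\nu(S)$. By \eqref{g3}--\eqref{rearr}, $\ell\nu(S)\le Ck+C\log(1+2^p\ell\nu(S))$, and so
\be \nu\big(\{|f|>h/2\}\big)\le Ck/\ell.\label{top}\ee

\smallskip\noindent\underline{Step 3: the numbers $\ell$ are comparable.}
Let $\mathcal A_k$ be the set of admissible triples with a given value of $k$ and with $\ell\ge A_1e^k$, where $A_1=A_1(n,\alpha)\ge4$ is large. Take a triple in $\mathcal A_k$, and let $S_0=B(x,\rho)\cap\{|f|\le h/2\}$. By \eqref{g3}, $\int_{d\ge\rho}g^\beta d\mu\le C/\ell$. So \eqref{g1} and \eqref{top} give
\[1-C_1/\ell\le\|g\|_\beta\Big(\nu(S_0)^{\frac1p}+(Ck/\ell)^{\frac1p}\Big)+(C/\ell)^{\frac1\beta}.\]
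Since $k/\ell\le1/A_1$, by \eqref{g2} we can fix $A_1$ so that this implies $\nu(S_0)\ge1/2$.

Take a second triple in $\mathcal A_k$, and mark its data by primes. Let $S$ be $S_0$ minus the ball with center $x'$ and volume $v$. The part removed has $\nu$-measure at most $h^pv=1/\ell$, so $\nu(S)\ge1/4$. On $S$ we have $V_{x'}(d(x',\cdot))\ge v$, so the bound for $g'$ in \eqref{g3} holds there with $v$ in place of $v'$. Applying \eqref{stab} to the second triple, and then \eqref{rearr} and \eqref{g2}, we obtain
\be \frac{\ell'}4\le Ck+C\log\Big(1+\frac{V_x(\rho)}v\Big)\le Ck\ell.\label{comp}\ee

\smallskip\noindent\underline{Step 4: conclusion.}
If $\mathcal A_k$ is not empty, let $\ell_k$ and $h_k$ be the infima of $\ell$ and $h$ over it, and let $f_k=f\mathbf 1_{\{|f|>h_k/2\}}$. By \eqref{top} and monotone convergence, $\|f_k\|_p^p\le Ck/\ell_k$. Every triple in $\mathcal A_k$ has $\ell\le Ck\ell_k$, by \eqref{comp}. It also has $h\le2\cM f_k(x)$, because $h\le\cM f_k(x)+h_k/2$. An admissible triple outside all the $\mathcal A_k$ has $e^{-k}\ell<A_1$. Thus the first bound in \eqref{g3} gives, in all cases,
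\[\frac1{V_x(r)}\le\Psi(x):=C\,\cM f(x)^p+C\sum_{k:\,\mathcal A_k\ne\emptyset}ke^{-k}\ell_k\,\cM f_k(x)^p.\]
By the maximal theorem, $\int\Psi\,d\mu\le C+C\sum_kk^2e^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} a)]
Let $f=D^\alpha u$, let $\Psi$ be given by Proposition \ref{adams}, and put $\eta=e^{-\gamma A/n}$. Fix $x$ outside a null set, and suppose that $r\le\rho$ and
\[W(r,\rho)^{1/\beta}+NV(\rho)^{-1/q}<|u(x)|.\]
If $r>\eta\rho$, then $1/V(r)\le\eta^{-n}/V(\rho)\le\eta^{-n}|u(x)|^q/N^q$. Suppose instead that $r\le\eta\rho$. If $C_0$ is large enough, \eqref{rep} gives $|Q_{\eta\rho}u(x)|\le NV(\rho)^{-1/q}$, and so
\[|T_{\eta\rho}f(x)|^\beta\ge W(r,\rho)\ge W(r,\eta\rho)+A\,a(\eta\rho).\]
Hence $1/V(r)\le\Psi(x)$. We conclude that $\Phi_x(|u(x)|,N)\le\Psi(x)+\eta^{-n}|u(x)|^q/N^q$, which implies \eqref{EG}.
\end{proof}

In what follows we use that, by Bernoulli's inequality, the condition in \eqref{Phi} holds whenever
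\be W_x(r,\rho)<\lambda^\beta-\beta\lambda^{\beta-1}NV_x(\rho)^{-1/q}.\label{bern}\ee

\begin{proof}[Proof of \eqref{MS}]
Let $N=C_0\|u\|_q>0$. Given $\lambda$, put $U=\sigma_M^{1/p}\lambda$, and assume $U\ge U_0:=(\beta+p/\gamma)^{1/\beta}$. Define $r\le\rho$ by
\[V(\rho)^{\frac1q}=\sigma_M^{1/p}NU^{\beta-1},\qquad\log\frac{V(\rho)}{V(r)}=\gamma(U^\beta-\beta)-p.\]
Since $a\le\sigma_M^{1-\beta}$, \eqref{W} gives $\sigma_M^{\beta-1}W(r,\rho)<U^\beta-\beta$, which is \eqref{bern}. Hence
\[\Phi_x(\lambda,N)\ge\frac1{V(r)}\ge\frac{c\,e^{\gamma U^\beta}}{N^q\lambda^{q(\beta-1)}}.\]
So \eqref{EG} bounds the part of the integral in \eqref{MS} where $\sigma_M^{1/p}|u|\ge U_0$. On the rest of $M$ the integrand is at most $C|u|^q$, because $\beta\lceil q/\beta\rceil\ge q$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{main3}]
Here the constants may depend on $M$. G\"unther's volume comparison gives $a_x(s)\le1+Cs^2$ for $s\le1$. Therefore, uniformly in $x$,
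\be \log\frac1{V_x(r)}=\gamma W_x(r,\rho)-\gamma W_x(1,\rho)+O(1),\qquad r\le1\le\rho.\label{bg}\ee
In case a) put $\kappa=n$ and $\delta=0$. For large $\lambda$ define $\rho_\lambda$ by $\rho_\lambda^{(n-\kappa)(\beta-1)+\kappa/q}=\lambda^{\beta-1}$, so that
\be a_x(\rho_\lambda)\asymp\lambda^\delta\asymp\lambda^{\beta-1}V_x(\rho_\lambda)^{-1/q}.\label{rho}\ee
The quantity $\gamma W_x(1,\rho_\lambda)$ is at most $\theta_M\log\lambda$ in case a), and at most $C\lambda^\delta$ in case b). Let $N=C_0$, and choose $r$ with $W_x(r,\rho_\lambda)=\lambda^\beta-C\lambda^\delta$, where $C$ is so large that \eqref{bern} holds. As $\delta<\beta$, we have $r<1$ for large $\lambda$, and \eqref{bg} gives
\[\log\Phi_x(\lambda,N)\ge\gamma\lambda^\beta-\gamma W_x(1,\rho_\lambda)-C\lambda^\delta.\]
Now \eqref{EG} controls the set where $|u|$ is large. Elsewhere the integrands are at most $C|u|^q$.
\end{proof}

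\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}: sharpness}\label{sharp}

All the sharpness statements come from one family of functions.

\begin{prop}\label{test}
Let $x\in M$, $0<r\le\rho$ and $L\ge1$, and write $W=W_x(r,\rho)$, $a=a_x(\rho)$. There is $u\in H^{\alpha,p}(M)$ satisfying \eqref{norm} and
\be u\ge(W+La)^{\frac1\beta}\ \text{ on }B(x,r),\qquad\|u\|_q\le C_L\,a\,(W+a)^{-\frac1p}\,V(\rho)^{\frac1q},\ee
where $C_L$ depends only on $n,\alpha,q,L$.
\end{prop}

\begin{proof}
Let $f=|R_{r,\rho}|^{\beta-2}R_{r,\rho}$ on $\{r<d<\rho\}$, and $f=0$ elsewhere. By \eqref{R} and \eqref{W},
\be |f|\le Ca^{\frac1p}\min\big\{w,V(r)^{-\frac1p}\big\},\qquad\|f\|_p^p=\int\langle R_{r,\rho},f\rangle\,d\mu=W+O(a).\label{f}\ee
In particular $\|f\|_1\le Ca^{1/p}V(\rho)^{1/\beta}$. We claim that $u_0=T_\rho f$ belongs to $H^{\alpha,p}$ and satisfies
\begin{align}
&\|D^\alpha u_0-f\|_s\le Ca^{\frac1p}V(\rho)^{\frac1s-\frac1p},\qquad s=p,\infty,\label{t1}\\
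&u_0\ge W-Ca\quad\text{on }B(x,r),\label{t2}\\
&\|u_0\|_q\le CaV(\rho)^{\frac1q}.\label{t3}
\end{align}

\noindent\underline{Proof of \eqref{t1}.}
We have $f=\nabla^j\varphi$, with $\varphi$ vanishing outside $B(x,\rho)$ and $\|\varphi\|_1\le C\rho^ja^{1/p}V(\rho)^{1/\beta}$. For $j=0$ take $\varphi=f$. For $j=1$ write $|f|=f_0(d)$ and take $\varphi=\int_d^\infty f_0(s)ds$. This function is Lipschitz, hence in $H^{1,p}$, and $\|\varphi\|_1=\int_r^\rho f_0V\,ds$. In both cases
\[u_0=\frac1{\Gamma(m)}\int_0^{\rho^2}t^{m-1}(-\Delta)^jP_t\varphi\,dt,\]
with convergence in $L^p$. The operator $(-\Delta)^{\alpha/2}$ is closed, and $\alpha/2+j=m+j/2$. So \eqref{cald} gives $u_0\in H^{\alpha,p}$ and $(-\Delta)^{\alpha/2}u_0=(I-Q_\rho)(-\Delta)^{j/2}\varphi$. Hence $D^\alpha u_0=f-\nabla^jQ_\rho\varphi$. Now \eqref{t1} follows from \eqref{Q}, because $V_z(\rho)\ge2^{-n}V(\rho)$ for $z\in B(x,\rho)$.

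\smallskip\noindent\underline{Proof of \eqref{t2}.}
Let $z\in B(x,r)$. By \eqref{K1}, \eqref{f}, Lemma \ref{weight} and \eqref{scale}, we have $|T_rf(z)|\le Cr^\alpha\|f\|_\infty\le Ca$ and
\[\int|K_{r,\rho}(z,\cdot)-K_{r,\rho}(x,\cdot)|\,|f|\,d\mu\le Cr\,a^{\frac1p}\int_r^\rho\tau^{\alpha-1}V(\tau)^{-\frac1p}\frac{d\tau}\tau\le Ca.\]
Moreover, $\int\langle K_{r,\rho}(x,\cdot),f\rangle\,d\mu=W+O(a)$ by \eqref{KR} and \eqref{f}.

\smallskip\noindent\underline{Proof of \eqref{t3}.}
The same estimates, together with \eqref{vol}, give for all $z\neq x$
\[|u_0(z)|\le Ca\int_0^\rho\Big(\frac{V(\tau)}{V(\tau+d(z))}\Big)^{\frac1p}\frac{d\tau}\tau\le Ca\log\Big(2+\frac\rho{d(z)}\Big).\]
On $B(x,\rho)$ we have $\rho/d\le CV(\rho)/V(d)$, so the integral of $|u_0|^q$ over this ball is at most $Ca^qV(\rho)$. The same holds for its complement, since there $|u_0|\le Ca$, while $\|u_0\|_1\le C\rho^\alpha\|f\|_1\le CaV(\rho)$.

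\smallskip
We now raise $u_0$ by a large multiple of $a$, at a cost of only $O(a)$ in $\|D^\alpha u_0\|_p^p$. For $1\le i\le k$ define $\rho_i$ by $V(\rho_i)=v_i:=2^iV(\rho)$, and let $b_i=v_iH(x,\cdot,\rho_i^2)$. Then $b_i\ge c$ on $B(x,\rho)$ and $\|b_i\|_q\le Cv_i^{1/q}$. By \eqref{frac} and \eqref{scale},
\[\|D^\alpha b_i\|_s\le C\rho_i^{-\alpha}v_i^{\frac1s}\le Ca^{-\frac1\beta}v_i^{\frac1s-\frac1p},\qquad s=1,\infty.\]
Let $b=b_1+\dots+b_k$. The mean of $|D^\alpha b|$ over any set of measure $\xi$, and hence its decreasing rearrangement at $\xi$, is at most
\[Ca^{-\frac1\beta}\sum_{i=1}^kv_i^{-\frac1p}\min\{1,v_i/\xi\}\le Ca^{-\frac1\beta}\min\big\{v_1^{-\frac1p},\ \xi^{-\frac1p},\ v_k^{\frac1\beta}/\xi\big\}.\]
Thus $\|D^\alpha b\|_p\le Ca^{-1/\beta}k^{1/p}$ and $\|D^\alpha b\|_\infty\le Ca^{-1/\beta}V(\rho)^{-1/p}$.

It follows that $u_1=u_0+ak^{-1/p}b$ still satisfies \eqref{t1}, with $C$ independent of $k$. Put $f_1=D^\alpha u_1-f$. Since $\int|f|^{p-1}d\mu\le Ca^{1/\beta}V(\rho)^{1/p}$, we get
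\[\|D^\alpha u_1\|_p^p\le\|f\|_p^p+C\|f_1\|_\infty\int|f|^{p-1}d\mu+C\|f_1\|_p^p\le W+C_3a.\]
On $B(x,r)$ we have $u_1\ge W+(ck^{1/\beta}-C)a$. Let $L'=\max\{L,C_3\}$, and choose $k$ so that $ck^{1/\beta}-C\ge L'$. Then $u=(W+L'a)^{-1/p}u_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} b)]
Let $V(r)=1/\Phi_x(\lambda,N)$. The radii allowed in \eqref{Phi} have infimum $r$, and a radius slightly smaller than an allowed one is allowed. So $r$ is not allowed, that is,
\be \lambda\le W(r,\rho)^{\frac1\beta}+NV(\rho)^{-\frac1q}\qquad\text{for all }\rho\ge r.\label{all}\ee
The function $\psi(\rho)=a(\rho)\big(W(r,\rho)+a(\rho)\big)^{-1/p}V(\rho)^{1/q}$ is continuous. It tends to infinity with $\rho$, by \eqref{vol} and $W(r,\rho)\le Ca(\rho)\log(\rho/r)$.

If $\psi(r)\le N$, choose $\rho\ge r$ with $\psi(\rho)=N$. Then \eqref{all} gives
\[\lambda\le(W+a)^{\frac1\beta}\Big(1+\frac a{W+a}\Big)\le(W+2^\beta a)^{\frac1\beta},\]
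and Proposition \ref{test} with $L=2^\beta$ provides $u$.

If $\psi(r)>N$, take the function of Proposition \ref{test} with $\rho=r$ and $L=1$, and multiply it by $N/\psi(r)<1$. The result has $L^q$ norm at most $CN$, and on $B(x,r)$ it is at least $NV(r)^{-1/q}\ge\lambda$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{main1}]
Suppose that $F\ge0$ is nondecreasing for large arguments, and that $\int F(|u|)d\mu\le C\|u\|_q^q$ under \eqref{norm}. The constants may now depend on $M$ and $F$. Fix $x$ and a large $\lambda$.

If $\sigma_M>0$, let $\rho=r\exp(\sigma_M^{\beta-1}\gamma\lambda^\beta/n)$. As $r\to\infty$ we have $W(r,\rho)\to\lambda^\beta$, while $1\le a(\rho)\le\sigma_M^{1-\beta}$. For large $r$, Proposition \ref{test} with $L=1$ gives $u\ge\lambda$ on $B(x,r)$ and $\|u\|_q\le C\lambda^{1-\beta}V(\rho)^{1/q}$. Hence
\[F(\lambda)\le C\lambda^{-q(\beta-1)}\frac{V(\rho)}{V(r)}\le C\lambda^{-\frac{q\alpha}{n-\alpha}}\exp\Big(\sigma_M^{\frac\alpha{n-\alpha}}\gamma\lambda^{\beta}\Big).\]
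This excludes both a larger exponential constant and a smaller power.

If $\sigma_M=0$, take $\rho=r$ so large that $a(r)^{1/\beta}\ge\lambda$, and multiply the function of Proposition~\ref{test} by $\lambda a(r)^{-1/\beta}$. We get $F(\lambda)\le C\lambda^q$, which excludes any exponential growth.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{main3}]
Fix $x$, and let $\rho=\epsilon\rho_\lambda$, with $\rho_\lambda$ as in \eqref{rho}. Choose $r$ with $W(r,\rho)=\lambda^\beta$; then $r<1<\rho$ for large $\lambda$. Proposition \ref{test} gives $u\ge\lambda$ on $B(x,r)$ and $\|u\|_q\le Ca(\rho)\lambda^{1-\beta}V(\rho)^{1/q}$. By \eqref{rho}, we can fix $\epsilon>0$ so small that $\|u\|_q\le1$ for all large $\lambda$. By \eqref{bg},
\[V(r)\,e^{\gamma\lambda^\beta}\ge c\,e^{\gamma W(1,\rho)}.\]
In case a) we have $a(s)\to\sigma_M^{1-\beta}$, so $\gamma W(1,\rho)=(\theta_M+o(1))\log\lambda$. In case b) we have $\gamma W(1,\rho)\ge b_0\lambda^\delta$ for some $b_0>0$. The integrands are increasing in $|u|$ when $|u|$ is large. So their integrals over $B(x,r)$ tend to infinity with $\lambda$ if $\theta<\theta_M$ in case a), and if $b<b_0$ in case b).
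\end{proof}

\end{document}
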